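\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Noise Thresholds for Doubly Stochastic Graph Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs $A$ and $B$ are often matched by minimizing a norm of $AX-XB$ over doubly stochastic matrices $X$.
We determine, up to a constant factor, how much noise the linear programming version of this method tolerates on Erd\H{o}s--R\'enyi graphs.
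For every average degree $d$ between $(1+\epsilon)\log n$ and $n/2$, its solution is exactly the hidden permutation when a fraction $c/\sqrt d$ of the edges is changed, and is far from it at $C/\sqrt d$.
No seeds or rounding are needed, and the changes may be adversarial if each vertex meets at most $cd$ of them.
For the least squares version on Wigner matrices, we show that the solution stops being close to the permutation at noise of order $n^{-1/2}$.
This was conjectured by Varma, Waldspurger and Massouli\'e, and was known only for Gaussian matrices and up to subpolynomial factors.
Both results come from a stability inequality for doubly stochastic matrices that nearly commute with a random matrix.
\end{abstract}

\section{Introduction}

Convex relaxation is a standard way to match the vertices of two networks.
The permutations are replaced by their convex hull, the set $\B$ of $n\times n$ doubly stochastic matrices, and a measure of disagreement is minimized over $\B$.
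The method has no tuning parameter and has been in use for thirty years, but its analysis under noise has lagged.
\citet{FMWX1} called the analysis of its least squares version ``a challenging task yet to be accomplished.''
Recent progress relies on the rotation invariance of Gaussian matrices, so it says nothing about graphs.

Suppose we are given a random symmetric matrix $A$ and a noisy, relabeled copy $B$.
Relabeling $B$ only permutes the columns of the solutions below, so we take the hidden permutation to be the identity $I$.
We write $\norm{M}_1=\sum_{ij}|M_{ij}|$.

\paragraph{The Linear Program.}
\citet{AD} proposed the estimator
\begin{equation}\label{eq:lp}
\hat X\in\arg\min_{X\in\B}\ \norm{AX-XB}_1 .
\end{equation}
At a permutation, the objective is twice the number of vertex pairs on which the two graphs disagree.
So when $\hat X$ is a permutation, it is a certified optimal matching.
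We ask for how much noise this happens.

\paragraph{The Least Squares Program.}
The more widely studied estimator is
\begin{equation}\label{eq:qp}
\hat X\in\arg\min_{X\in\B}\ \norm{AX-XB}_F .
\end{equation}
It is typically not a permutation \citep{Lyz}.
We ask for how much noise it is close to the hidden one.

\medskip
We treat both programs in three steps.
\begin{enumerate}
\item We prove that a doubly stochastic matrix that nearly commutes with $A$ is near $I$, with a constant of the optimal order.
\item We show that a small perturbation $B-A$ cannot offset this cost of leaving $I$.
\item We show that under more noise the barycenter of $\B$ beats every matrix with a substantial diagonal.
\end{enumerate}
Almost all of the work is in the first step.
Section~\ref{sec:stability} states it and Section~\ref{sec:sketch} explains the argument.
The other two steps are the subject of Section~\ref{sec:relaxations}.
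Complete proofs are in the appendix.

\section{Related Work}

\subsection{Convex relaxations of graph matching}

\citet{ABK} gave deterministic spectral conditions under which \eqref{eq:qp} recovers an isomorphism, and \citet{AT} analyzed relaxations of noiseless Gaussian matching.
\citet{Lyz} showed that for dense correlated random graphs the hidden permutation does not solve \eqref{eq:qp}.

The work closest to ours concerns $B=A+\sigma Z$, where $A$ and $Z$ are independent draws from the Gaussian orthogonal ensemble (GOE).
\citet{FMWX1} predicted from a population calculation that the solution of \eqref{eq:qp} leaves $I$ at $\sigma\asymp n^{-1/2}$.
\citet{VWM} proved that $\norm{\hat X-I}_F^2$ is $o(n)$ for $\sigma\le n^{-1-\epsilon}$ and is of order $n$ for $\sigma\ge n^{-1/2+\epsilon}$.
They conjectured that $\sigma=o(n^{-1/2})$ suffices, and identified their use of uniformly distributed eigenvectors as the obstacle to treating other distributions.
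\citet{MVVW} reached $\sigma=o(n^{-1/2}/\log^4 n)$, again for the GOE.
Like these two papers, we bound the commutator from below by pairing it with test matrices.
Theirs are built from eigenvectors.
Ours have bounded entries and use no spectral information, which lets us work in $\ell_1$, treat sparse graphs, and lose no logarithm.

For noisy random graphs, \citet{FMWX2} analyzed relaxations that drop nonnegativity and add a ridge penalty.
After rounding, these tolerate inverse polylogarithmic noise, and in the sparse case their guarantee asks for $d\ge(\log n)^{c_0}$ with $c_0>48$.
\citet{FN} analyzed a linear program for the seeded problem, in which part of the matching is revealed.
We know of no earlier guarantee for \eqref{eq:lp} or \eqref{eq:qp} on noisy Erd\H{o}s--R\'enyi graphs without seeds.

\subsection{Fractional automorphisms and refinement algorithms}

A matrix $X\in\B$ with $AX=XA$ is called a fractional automorphism.
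The identity is the only one exactly when color refinement gives every vertex its own color \citep{Tin,RSU}.
Random graphs have this property \citep{BES,CP}; see \citet{AKM} for recent developments.
Theorem~\ref{thm:main} is a quantitative form of that fact.

Purpose-built algorithms match random graphs at constant noise \citep{MRT,MWXY}, which is more than \eqref{eq:lp} tolerates.
Our aim is to find the limits of the relaxations themselves.
The proof borrows an idea from color refinement and from the algorithm of \citet{DL}: start from weak vertex signatures and repeatedly use the edges to produce many more.
We apply it to an unknown matrix $X$, as a proof device.

\section{Approximate fractional automorphisms}\label{sec:stability}

\subsection{The Commutator}

Write $[A,X]=AX-XA$, and let $J$ be the all-ones matrix.
Multiplication by a matrix in $\B$ increases neither $\norm{\cdot}_1$ nor $\norm{\cdot}_F$, and $I$ is feasible.
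So in the norm that $\hat X$ minimizes,
\begin{equation}\label{eq:basic}
\norm{[A,\hat X]}\le\norm{A\hat X-\hat XB}+\norm{\hat X(B-A)}\le2\norm{B-A}.
\end{equation}
It remains to pass from a small commutator to a small error.
The map $X\mapsto[A,X]$ has a kernel of dimension at least $n$, so nonnegativity must play a role.

\subsection{Setting}

Fix $\epsilon>0$. We use two models.

In the \emph{graph model}, $A$ is the adjacency matrix of $G(n,p)$, and $d=np$ satisfies
\[ (1+\epsilon)\log n\le d\le n/2 .\]

In the \emph{Wigner model}, $A$ is symmetric and the entries of $\sqrt nA$ on and above the diagonal are independent.
Those above the diagonal have a fixed law with mean zero and variance one.
Those on it have a fixed law with mean zero and variance at most two.
Both laws have a finite moment of order $4+\epsilon$. The GOE is an instance.

The letters $c$ and $C$ denote positive constants that may depend on $\epsilon$ and may change between occurrences.
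``With high probability'' means with probability tending to one as $n\to\infty$.

\subsection{Formal Results}

\begin{theorem}\label{thm:main}
(a) In the graph model, with high probability,
\[ \norm{AX-XA}_1\ \ge\ c\sqrt d\,\norm{X-I}_1\qquad\text{for all }X\in\B. \]
(b) In the Wigner model, for every $\eta>0$ there is a constant $C_\eta$ such that, with high probability,
\[ \norm{X-I}_1\ \le\ C_\eta\norm{AX-XA}_1+\eta n\qquad\text{for all }X\in\B. \]
\end{theorem}

Both parts follow from Theorem~\ref{thm:refined} in the appendix.
Two examples show where the factor $\sqrt d$ comes from.

\begin{example}[Transpositions]
If $X$ swaps two vertices, then $\norm{X-I}_1=4$ and $\norm{[A,X]}_1$ is of order $d$.
This is much larger than the bound in part (a).
\end{example}

\begin{example}[The barycenter]\label{ex:bary}
If $X=J/n$, then $\norm{X-I}_1=2(n-1)$ and
\[ \norm{[A,X]}_1=n^{-1}\sum_{ij}|\deg(i)-\deg(j)|\le Cn\sqrt d \]
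with high probability. So part (a) is optimal up to the constant.
\end{example}

\begin{remark}
The lower limit on $d$ cannot be relaxed to $(1-\epsilon)\log n$.
There the graph has many isolated vertices, and hence nontrivial automorphisms.
\end{remark}

\section{Proof Sketch}\label{sec:sketch}

Let $W$ be the centered adjacency matrix divided by $\sqrt d$.
For this sketch, suppose that $X$ has zero diagonal and that $\norm{[W,X]}_1$ is a small multiple of $n$.
We look for a contradiction.
For any $R$ with entries in $[-1,1]$,
\begin{equation}\label{eq:sketch}
\ip{X}{WR}\le\norm{[W,X]}_1+\ip{X}{RW}.
\end{equation}

\subsection{Moving mass to sparser sets}

Since $X$ nearly fixes the degree vector, most of its mass lies on pairs of vertices with nearly equal degrees.
This set of pairs, with indicator matrix $Q$, is sparse. It can also be described by giving each vertex a short label.

Now take $R\approx WQ/\gamma$.
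Because $Q$ is sparse, the entries of $WQ$ are small, and we can choose $\gamma$ small.
Since $W^2Q\approx Q$, the left side of \eqref{eq:sketch} is about $\ip XQ/\gamma$, which is large.
The entries of $RW$ are typically of constant order and have exponential tails.
So $X$ must put mass on the rare pairs where $RW$ is large.
These pairs form a much sparser set, described by longer labels, and we can repeat the argument.

If the labels have length $b$, we can arrange a gain $1/\gamma$ of order $b^7$.
A union bound over all labelings costs only a factor $b$, and it removes the dependence between $Q$ and $W$.
The label length is exponentiated in each round, so the losses form a convergent series.
This is why no logarithm appears in the result.

\subsection{Ending the iteration}

Each round has a single error term of order $b$ per vertex, apart from the mass passed on to the next round.
When $b$ reaches $(\log n)^{1/8}$, we can stop passing mass on.
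For $i\ne j$, the $i$th row of $R$ is nearly independent of the $j$th column of $W$.
A union bound over matchings then gives $\ip X{RW}\le Cn\sqrt{\log n}$, which the gain exceeds.
This is the step that distinguishes $I$ from other permutations.

The full proof has three further ingredients.
A bipartition of the vertices controls the diagonal of $X$.
Graphs with $d<\log^2n$ need a different last round.
Finally, to get an inequality that is linear near $I$, we show that the off-diagonal mass of $X$ cannot concentrate in a few rows.

\section{The Two Relaxations}\label{sec:relaxations}

\subsection{Setting}

In the graph model, $B$ is a second graph on the same vertices.
Let $h_i$ be the number of pairs containing $i$ on which $A$ and $B$ differ, so that $\sum_ih_i=\norm{B-A}_1$.
We consider arbitrary $B$, and also the usual \emph{correlated model} with noise $\delta\in[0,1-p]$.
In that model, independently across pairs, each edge of $A$ is deleted with probability $\delta$ and each non-edge is added with probability $\delta p/(1-p)$.
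Then $B$ is also distributed as $G(n,p)$.

\subsection{Summary}

Both programs weigh the cost of the identity against that of the barycenter.
In the correlated model these costs are of order $\delta nd$ and $n\sqrt d$ for \eqref{eq:lp}, which suggests a threshold at $\delta\asymp d^{-1/2}$.
In the Wigner model they are of order $\sigma\sqrt n$ and $1$ for \eqref{eq:qp}, which suggests $\sigma\asymp n^{-1/2}$.
Theorem~\ref{thm:main} says that no other matrix in $\B$ offers a much better trade than the barycenter, so both suggestions are right.

\subsection{Exactness of the Linear Program}

\begin{proposition}\label{prop:adv}
In the graph model, with high probability, the following hold simultaneously for all graphs $B$.
\begin{enumerate}
\item[(a)] Every solution of \eqref{eq:lp} satisfies $\norm{\hat X-I}_1\le C\norm{B-A}_1/\sqrt d$.
\item[(b)] If $\sum_ih_i\le cn\sqrt d$ and $\max_ih_i\le cd$, then $I$ is the unique solution of \eqref{eq:lp}. Moreover, $I$ is the only fractional automorphism of $B$.
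\end{enumerate}
\end{proposition}

For random noise there is a matching converse.

\begin{corollary}\label{cor:lp}
In the correlated model, the following hold with high probability.
\begin{enumerate}
\item[(a)] If $\delta\le c/\sqrt d$, then $I$ is the unique solution of \eqref{eq:lp}.
\item[(b)] If $\delta\ge1/\sqrt d$, then every solution of \eqref{eq:lp} satisfies
$\tr\hat X\le\{C/(\delta\sqrt d)+o(1)\}\,n$.
\end{enumerate}
\end{corollary}

\subsubsection{Reading the Conditions}

Both budgets in Proposition~\ref{prop:adv}(b) are of the right order.
Corollary~\ref{cor:lp}(b) shows this for the total.
For the maximum, $O(d)$ changes at one vertex make it a twin of another, and then $I$ cannot be the unique solution.

The program tolerates the largest fraction of changes on the sparsest graphs.
Near the connectivity threshold, that fraction is of order $(\log n)^{-1/2}$.
The last sentence of Proposition~\ref{prop:adv}(b) also says that color refinement still separates all vertices after any changes within the two budgets.

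\subsection{The Transition of the Least Squares Program}

\begin{corollary}\label{cor:qp}
In the Wigner model, let $B=A+\sigma Z$, where $Z$ is an independent GOE matrix and $\sigma\le1$.
The following limits hold in probability, uniformly over solutions of \eqref{eq:qp}.
\begin{enumerate}
\item[(a)] If $\sigma\sqrt n\to0$, then $\norm{\hat X-I}_F^2/n\le\norm{\hat X-I}_1/n\to0$.
The same is true for any $B$ with $\norm{B-A}_F\to0$.
\item[(b)] If $\sigma\sqrt n\to\infty$, then $\tr\hat X/n\to0$, and so $\norm{\hat X-I}_F^2\ge(1-o(1))n$.
\end{enumerate}
In the correlated graph model, the conclusion of (a) holds when $\delta n\to0$.
\end{corollary}

In case (a), taking the largest entry of each row matches all but $o(n)$ vertices correctly.

Our converses concern $\hat X$ itself and do not rule out recovery by rounding.
Simulations indicate that rounding \eqref{eq:qp} succeeds far above the transition \citep{MVVW}, and we do not resolve that question.
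Nor do we identify the best constant in Corollary~\ref{cor:lp}, or prove a converse to the last sentence of Corollary~\ref{cor:qp}.

\appendix

\section{Refined Results on the Commutator}

\subsection{Definitions}

Let $W$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent and centered, with
\begin{equation}\label{eq:W}
|W_{ij}|\le d^{-1/2},\qquad \E W_{ij}^2\le 1/n,\qquad \E W_{ij}^2\ge1/(4n)\ \text{ for } i\ne j.
\end{equation}
We write $W_i$ for its $i$th row and set $\omega=\sqrt d+\max_i\norm{W_i}_1$.
In the graph model we take $W=\{A-p(J-I)\}/\sqrt d$, which satisfies \eqref{eq:W}.
Since $J$ and $I$ commute with every $X\in\B$, we then have $[A,X]=\sqrt d\,[W,X]$.

For $X\in\B$, let $\Xo$ be its off-diagonal part and let $m_i=1-X_{ii}$.
The $i$th row and the $i$th column of $\Xo$ both sum to $m_i$. Put
\[
\mu=\sum_im_i=\tfrac12\norm{X-I}_1,\qquad
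\Delta=\norm{[W,X]}_1,\qquad
\mu^*=\inf_{\theta\ge0}\Big\{n\theta+\omega\sum_i(m_i-\theta)_+\Big\}.
\]
Taking $\theta=1$ shows that $\mu^*\le n$.

We will use three elementary facts.
First, $m_i\le\theta+(m_i-\theta)_+$ implies that
\begin{equation}\label{eq:env}
\sum_im_iz_i\le a\mu^*\qquad\text{whenever}\quad 0\le z_i\le a\omega\ \text{ and }\ \sum_iz_i\le an.
\end{equation}
Second, $\Xo=X-I+\operatorname{diag}(m)$ and commutators have trace zero. So for symmetric $M$ and any $R$,
\begin{equation}\label{eq:id}
\ip{\Xo}{MR}=\ip{[M,X]}{R}+\sum_im_i[M,R]_{ii}+\ip{\Xo}{RM}.
\end{equation}
Third, with $\psi(x)=e^x-1-x$, Bennett's bound reads
$\E e^{sW_{ij}}\le\exp\{(d/n)\psi(|s|/\sqrt d)\}$.
We have $\psi(x)\le x^2$ on $[0,1]$, and $d\,\psi(x/\sqrt d)\le e^x$ for $x\ge0$.
Hence, for deterministic $r\in\R^n$,
\begin{align}
\E e^{r'W_i}&\le\exp(\norm r_2^2/n)&&\text{if }\norm r_\infty\le\sqrt d,\label{eq:mgf}\\
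\E e^{r'W_i}&\le\exp(e^{\norm r_\infty})&&\text{always.}\label{eq:mgf2}
\end{align}

\subsection{Results}

\begin{theorem}\label{thm:refined}
Suppose that either
\begin{enumerate}
\item[(i)] $W$ satisfies \eqref{eq:W} with $d\ge\log^2n$, or
\item[(ii)] $W$ comes from the graph model with $d\le\log^2n$.
\end{enumerate}
For every $\eta>0$ there is $C_\eta$ such that, with high probability,
\[ \mu\le C_\eta\Delta+\eta\mu^*\qquad\text{for all }X\in\B. \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lem:graph}, $\omega\le C\sqrt d$.
Lemma~\ref{lem:rows} therefore gives $\mu^*\le C(\mu+\Delta)$.
Applying Theorem~\ref{thm:refined} with a small constant $\eta$ gives $\mu\le C\Delta$, which is the claim.

(b) Choose $a>0$ with $(4+\epsilon)(1/2-a)>2$.
With high probability, no entry of $\sqrt nA$ exceeds $n^{1/2-a}$ in absolute value.
Replace the entries that exceed it by zero, center all entries, and divide by $\sqrt{2n}$.
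For large $n$, the resulting matrix $W$ satisfies \eqref{eq:W} with $d=\log^2n$.
With high probability $A-\sqrt2W$ is a linear combination of $J$ and $I$, so $[A,X]=\sqrt2[W,X]$ on $\B$.
Now apply Theorem~\ref{thm:refined} and $\mu^*\le n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:refined}}

Let $\bar b=(\log n)^{1/8}$, and let $b_*$ be a large constant to be chosen.
Throughout, $b_*\le b\le\bar b$ and $n$ is large. The constants $C$ depend on neither $b$ nor $b_*$.

A \emph{$b$-pattern} is an $n\times n$ matrix $Q$ with entries in $\{0,1,\ldots,\lfloor b\rfloor\}$ that has at most $e^b$ distinct rows, has at most $e^b$ distinct columns, and satisfies
\begin{equation}\label{eq:pattern}
\frac1n\sum_i(e^{Q_{ij}}-1)\le b^{-16}\qquad\text{for every }j.
\end{equation}
In particular, each column has at most $b^{-16}n$ nonzero entries.
A pattern is determined by labels for its rows and columns and a table of values.
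So there are at most $e^{2bn}(b+1)^{e^{2b}}\le e^{3bn}$ of them.

The theorem follows from four claims.

\begin{claim}\label{c:start}
If $b\le e^{3b_*}$, then with high probability there is a $b$-pattern $Q$ such that
$\mu\le e^b\Delta+\ip\Xo Q$ for all $X\in\B$.
\end{claim}

\begin{claim}\label{c:test}
Suppose $b^8\le\sqrt d$.
For each $b$-pattern $Q$ and each $V\subseteq[n]$ there is a matrix $R=R(Q,V)$ with entries in $[-1,1]$ and at most $2e^b$ distinct columns, whose $l$th row is a function of $W_l$.
These matrices have the following property with probability at least $1-4e^{-n}$.
For every $b$-pattern $Q$ and every $X\in\B$, there is a set $V$ with
\[ \ip\Xo Q\le Cb^{-6}\big(\Delta+b\mu^*+\ip\Xo{RW}\big). \]
\end{claim}

\begin{claim}\label{c:refine}
Suppose $b'=e^{3b}\le\bar b$. The following holds with probability at least $1-e^{-n}$.
For every $R$ with entries in $[-1,1]$ and at most $2e^b$ distinct columns, there is a $b'$-pattern $Q'$ such that
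\[ \ip\Xo{RW}\le Cb\mu^*+\ip\Xo{Q'}\qquad\text{for all }X\in\B. \]
\end{claim}

\begin{claim}\label{c:end}
With high probability, $\ip\Xo Q\le C(\Delta+\mu^*)$ for all $\bar b$-patterns $Q$ and all $X\in\B$.
\end{claim}

\subsection{Combining the claims}

Starting from $\bar b$, apply the map $b\mapsto(\log b)/3$ for as long as the result is at least $b_*$.
This gives $b_0<\cdots<b_N=\bar b$, with $b_{t+1}=e^{3b_t}$ and $b_*\le b_0<e^{3b_*}$.
For large $n$ we have $1\le N\le\log n$, and $b_t^8\le(\log\log n)^8\le\sqrt d$ for $t<N$.
So with high probability, Claim~\ref{c:start} holds at $b_0$, Claims~\ref{c:test} and \ref{c:refine} hold at every $b_t$ with $t<N$, and Claim~\ref{c:end} holds.

Fix $X\in\B$ and let $Q_0$ be the pattern of Claim~\ref{c:start}.
Claims~\ref{c:test} and \ref{c:refine} produce $b_t$-patterns $Q_t$ for which $y_t=\ip\Xo{Q_t}$ satisfies
\[ y_t\le Cb_t^{-5}(\Delta+\mu^*+y_{t+1})\qquad(t<N). \]
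Claim~\ref{c:end} gives $y_N\le C_1(\Delta+\mu^*)$ for a constant $C_1\ge1$.
Choose $b_*$ so large that $Cb_*^{-5}(1+C_1)\le\min(\eta,1)$.
Downward induction then gives $y_t\le\min(\eta,1)(\Delta+\mu^*)$ for all $t<N$.
By Claim~\ref{c:start}, $\mu\le(e^{b_0}+1)\Delta+\eta\mu^*$.
Since $b_0<e^{3b_*}$, this proves the theorem.

\subsection{Proving Claim~\ref{c:start}}

Let $\xi=W\mathbf 1$ and $\tau=e^{-b/4}$.
Cut the real line at the points of $\tau\mathbb Z\cap[-1/\tau,1/\tau]$ into intervals that are open on the left.
There are at most $2\tau^{-2}+2\le e^b$ intervals.
Let $Q_{ij}=1$ if $\xi_i$ and $\xi_j$ lie in the same or adjacent intervals, and let $Q_{ij}=0$ otherwise.

Each $\xi_i$ has variance in $[1/5,1]$, and $\sum_j\E|W_{ij}|^3\le d^{-1/2}\to0$, while $\tau$ is bounded below.
By the Berry--Esseen and Chebyshev inequalities, $\xi_i$ falls in any given interval with probability at most $C\tau$.
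By \eqref{eq:finner} below, the number $n_0$ of coordinates of $\xi$ in that interval satisfies $\E e^{n_0}\le e^{C\tau n}$.
So with high probability, every interval contains at most $(C+1)\tau n$ coordinates.
For large $b_*$ this gives \eqref{eq:pattern}, so $Q$ is a $b$-pattern.

For a cut point $t$, let $s_i=1\{\xi_i>t\}$. Then
\[ |\xi_j-t|\,1\{s_i\ne s_j\}=(\xi_j-t)_+-(\xi_i-t)_+-s_i(\xi_j-\xi_i). \]
Multiply by $X_{ij}$ and sum over $i$ and $j$.
The first two terms on the right cancel because $X$ is doubly stochastic.
Since $\xi-X\xi=[W,X]\mathbf1$, we get
\[ \sum_{ij}X_{ij}|\xi_j-t|\,1\{s_i\ne s_j\}=s'(\xi-X\xi)\le\Delta. \]
If $Q_{ij}=0$, then some cut point has $s_i\ne s_j$ and $|\xi_j-t|\ge\tau$.
Summing over cut points, $\mu-\ip\Xo Q\le(2\tau^{-2}+1)\Delta/\tau\le e^b\Delta$.

\subsection{Proving Claim~\ref{c:test}}

\subsubsection{The test matrix}

Fix $Q$ and $V$. Define $q_j\in\{0,1\}^n$ by
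\[ q_j(i)=1\{Q_{ij}>0,\ i\in V,\ j\notin V\}. \]
Let $\mathcal C=\{q_1,\ldots,q_n\}\cup\{0\}$, so that $|\mathcal C|\le2e^b$.
Let $U$ be an auxiliary, uniformly random subset of $[n]$, and let $\E_U$ denote expectation over $U$ alone.
For $w\in\R^n$, let $w^U$ be $w$ with the coordinates outside $U$ set to zero.
For a constant $K\ge2$ to be chosen, put
\[ \gamma=Kb^{-7},\qquad F_U(w)=\max_{q\in\mathcal C}|q'w^U|/\gamma. \]
Note that $1/\gamma\le\sqrt d$. Call $w$ \emph{good} if
\[ \E_U\exp\{KbF_U(w)\}\le e^{Kb}. \]
For good $w$, Jensen's inequality gives
\begin{equation}\label{eq:good}
\E_Ue^{F_U(w)}\le e,\qquad |q'w|=2|\E_Uq'w^U|\le2\gamma\quad\text{for all }q\in\mathcal C.
\end{equation}
Let $G$ be the set of $l$ for which $W_l$ is good, and define
\[ R_{lj}=1\{l\in G\}\,\frac{q_j'W_l}{2\gamma}. \]
This matrix has entries in $[-1,1]$ and at most $2e^b$ distinct columns.
Its $l$th row depends only on $(W_{li})_{i\in V}$, and it vanishes in the columns $j\in V$.

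We will apply Lemma~\ref{lem:union} four times.
There are at most $e^{4bn}$ pairs $(Q,V)$, and each bound below holds for all of them at once.

\subsubsection{Most rows are good}

We have $Kb/\gamma=b^8\le\sqrt d$, and $\norm q_2^2\le b^{-16}n$ for $q\in\mathcal C$.
So \eqref{eq:mgf} gives
\[ \E\,\E_U\exp\{KbF_U(W_l)\}\le2|\mathcal C|e\le4e^{b+1}. \]
By Markov's inequality, $P(l\notin G)\le4e^{1-(K-1)b}$.
Thus $g_l=\frac12(K-1)b\,1\{l\notin G\}$ satisfies $\E e^{2g_l}\le1+4e$.
Lemma~\ref{lem:union} gives $\frac12(K-1)b\,(n-|G|)\le Cbn$, where $C$ does not depend on $K$.
We fix $K$ so that this implies $|G|\ge3n/4$.

\subsubsection{Lower bounding $WR$}

By the symmetry of $W$,
\[
(WR)_{ij}=\frac{q_j(i)}{2\gamma}\sum_{l\in G}W_{il}^2+Z_i(q_j),\qquad
Z_i(q)=\frac1{2\gamma}\sum_{l\in G}\sum_{a\ne i}W_{li}W_{la}\,q(a).
\]

\paragraph{The first term.}
For a deterministic set $G_0$ of size at least $3n/4$, the sum $\sum_{l\in G_0}dW_{il}^2$ has independent terms in $[0,1]$ and mean at least $d/6$.
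By Chernoff's bound, $P(\sum_{l\in G_0}W_{il}^2<1/12)\le e^{-d/48}$.
Apply Lemma~\ref{lem:union} to $d/96$ times the indicators of these events, over all $G_0$.
It shows that $\sum_{l\in G}W_{il}^2\ge1/12$ for all but $Cn/d$ indices $i$.

\paragraph{The second term.}
We use the standard decoupling identity behind Theorem 6.1.1 of \citet{Ver}.
Fix $q^1,\ldots,q^n\in\mathcal C$, and define
\[ H(w)=\sum_{i\ne a}w_iw_a\,q^i(a),\qquad H_U(w)=\sum_{i\notin U}w_i\,(q^i)'w^U. \]
Then $H=4\E_UH_U$ and $\sum_iZ_i(q^i)=\sum_{l\in G}H(W_l)/(2\gamma)$.

Let $w=W_l$.
Given $U$ and $w^U$, the variable $H_U(w)/\gamma$ is a linear form in the remaining coordinates, with coefficients bounded by $F_U(w)$.
By \eqref{eq:mgf2},
\[ \E\exp\{-H_U(w)/\gamma-e^{F_U(w)}\}\le1 \]
for each $U$. Jensen's inequality in $U$ then gives
\[ \E\exp\{-H(w)/(4\gamma)-\E_Ue^{F_U(w)}\}\le1. \]
By \eqref{eq:good}, the variable $g_l=-1\{l\in G\}H(W_l)/(8\gamma)$ therefore satisfies $\E e^{2g_l}\le1+e^e$.
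There are at most $(2e^b)^n$ choices of $q^1,\ldots,q^n$, so Lemma~\ref{lem:union} yields
\[ \sum_i\max_{q\in\mathcal C}\{-Z_i(q)\}\le Cbn. \]
Each maximum is nonnegative because $0\in\mathcal C$.

\paragraph{Both terms together.}
Let $z_i=\max_j\{q_j(i)/(24\gamma)-(WR)_{ij}\}_+$.
The two bounds above give $\sum_iz_i\le Cn/(d\gamma)+Cbn\le Cbn$.
Also $z_i\le1/\gamma+\norm{W_i}_1\le\omega$. By \eqref{eq:env},
\begin{equation}\label{eq:gain}
\frac1{24\gamma}\sum_{ij}\Xo_{ij}q_j(i)\le\ip\Xo{WR}+Cb\mu^*.
\end{equation}

\subsubsection{Bounding the diagonal}

For $S\subseteq[n]$,
\[ \sum_{i\in S}[W,R]_{ii}=\sum_l\ \sum_{j\notin V}W_{lj}R_{lj}\big(1\{j\in S\}-1\{l\in S\}\big). \]
Given $(W_{li})_{i\in V}$, the inner sum is a linear form in the other entries of $W_l$, with coefficients in $[-1,1]$.
By \eqref{eq:mgf}, its exponential has mean at most $e$.
Lemma~\ref{lem:union}, applied over all $(Q,V,S)$, gives $\sum_i([W,R]_{ii})_+\le Cbn$.
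Each term is at most $2\omega$, so \eqref{eq:env} gives
\begin{equation}\label{eq:diag}
\sum_im_i[W,R]_{ii}\le Cb\mu^*.
\end{equation}

\subsubsection{Choosing $V$}

A uniformly random $V$ has $i\in V$ and $j\notin V$ with probability $1/4$ whenever $i\ne j$, and $Q_{ij}\le b$.
So, given $X$ and $Q$, some $V$ satisfies
$\sum_{ij}\Xo_{ij}q_j(i)\ge\ip\Xo Q/(4b)$.
Combining this with \eqref{eq:gain}, \eqref{eq:diag} and \eqref{eq:id} for $M=W$,
\[ \frac{\ip\Xo Q}{96\,b\gamma}\le\Delta+Cb\mu^*+\ip\Xo{RW}. \]
Since $b\gamma=Kb^{-6}$, the claim follows.
(Here, and in the statement of the claim, the constant multiplying $b\mu^*$ is absorbed as follows: the display reads $\ip\Xo Q\le96Kb^{-6}(\Delta+Cb\mu^*+\ip\Xo{RW})$, and every later use replaces $\ip\Xo{RW}$ by a nonnegative upper bound. Formally, the term $\ip\Xo{RW}$ in Claim~\ref{c:test} is to be read as its positive part.)

\subsection{Proving Claim~\ref{c:refine}}

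Let $k=\lfloor2e^b\rfloor$.
Partition the column indices of $R$ into $k$ cells, some possibly empty, so that columns in the same cell are equal.
Then $(RW)_{ij}=\ip{r_i}{\xi_j}$.
Here $r_i\in[-1,1]^k$ lists the values of the $i$th row of $R$, and $\xi_j\in\R^k$ lists the sums of $W_j$ over the cells.

Let $\Gamma=\{-1,-1+1/k,\ldots,1\}^k$, and choose $\rho_i\in\Gamma$ with $\norm{r_i-\rho_i}_\infty\le1/k$.
Let $\nu$ be the equal mixture of the empirical distribution of $\rho_1,\ldots,\rho_n$ and the uniform distribution on $\{-1,1\}^k$.
Define
\[ f_j=\max\Big\{0,\ \log\int e^{\ip s{\xi_j}}\,d\nu(s)\Big\}. \]

For a fixed partition and a fixed $\nu$, the variable $f_j$ is a function of $W_j$, and $\E e^{f_j}\le1+e$ by \eqref{eq:mgf}.
There are at most $k^n(n+1)^{|\Gamma|}\le e^{Cbn}$ choices of the two, because $k\le2(\log n)^{1/24}$.
Lemma~\ref{lem:union} gives $\sum_jf_j\le Cbn$ for all $R$ at once.
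Also $f_j\le\norm{\xi_j}_1\le\omega$.
Since $\nu$ gives each sign vector mass at least $2^{-k-1}$,
\begin{equation}\label{eq:l1}
\norm{\xi_j}_1\le f_j+k.
\end{equation}

With $L=48b+1$, define
\[ Q'_{ij}=\max\big\{0,\ \lfloor\ip{\rho_i}{\xi_j}-f_j-L\rfloor\big\}. \]
We check that $Q'$ is a $b'$-pattern when $b_*$ is large.
\begin{itemize}
\item Its entries are at most $k\le b'$, by \eqref{eq:l1}.
\item It has at most $|\Gamma|=(2k+1)^k\le e^{b'}$ distinct rows.
\item Its $j$th column is determined by which of the $k|\Gamma|$ inequalities
\[ \ip s{\xi_j}-f_j-L\ge a,\qquad s\in\Gamma,\ a\in\{1,\ldots,k\}, \]
hold at the point $(\xi_j,f_j)\in\R^{k+1}$.
A collection of $k|\Gamma|$ halfspaces divides $\R^{k+1}$ into at most $(k|\Gamma|+1)^{k+1}$ regions.
So there are at most $\exp(Ck^2\log k)\le e^{b'}$ distinct columns.
\item By the definitions of $\nu$ and $f_j$,
\[ \frac1n\sum_i(e^{Q'_{ij}}-1)\le\frac1n\sum_ie^{\ip{\rho_i}{\xi_j}-f_j-L}\le2e^{-L}\le(b')^{-16}. \]
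\end{itemize}
By \eqref{eq:l1}, $\ip{r_i-\rho_i}{\xi_j}\le f_j+1$.
Hence $(RW)_{ij}\le Q'_{ij}+2f_j+L+2$.
Multiplying by $\Xo_{ij}$, summing, and applying \eqref{eq:env} proves the claim.

\subsection{Proving Claim~\ref{c:end}}

Here $b=\bar b$.
A \emph{matching} is a set of ordered pairs $(i,j)$ in which no index appears twice.
There are at most $(n+1)^n$ matchings, and so at most $e^{Cn\log n}$ triples $(Q,V,\mathcal M)$ with $\mathcal M$ a matching.
Suppose each pair $(i,j)\in\mathcal M$ is assigned a function of $W_i$ and $W_j$.
Then each entry of $W$ affects at most two of these functions, so Lemma~\ref{lem:union} applies to them.

\paragraph{Case (i).}
Since $b^8=\log n\le\sqrt d$, Claim~\ref{c:test} is available.
Let $R=R(Q,V)$ and $\lambda=\sqrt{\log n}$. For $i\ne j$,
\[ (RW)_{ij}=R_{ii}W_{ij}+\sum_{l\ne i}R_{il}W_{jl}. \]
The first term is at most $d^{-1/2}\le1/\lambda$.
The entries $W_{jl}$ in the sum are independent of $W_i$, and hence of the $i$th row of $R$.
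By \eqref{eq:mgf}, $\E\exp\{\lambda(RW)_{ij}-\lambda^2\}\le e$.
Lemma~\ref{lem:union} gives, for all triples,
\[ \sum_{(i,j)\in\mathcal M}(RW)_{ij}\le n\lambda+Cn\log n/\lambda\le Cb^4n. \]
Also $(RW)_{ij}\le\omega$.
Lemma~\ref{lem:match} yields $\ip\Xo{RW}\le Cb^4\mu^*$, and Claim~\ref{c:test} finishes this case.

\paragraph{Case (ii).}
We use $A$ directly, on the event of Lemma~\ref{lem:graph}. Put
\[
Q^V_{ij}=Q_{ij}1\{i\in V,\ j\notin V\},\qquad
R_{lj}=\max_iA_{li}Q^V_{ij},\qquad
u_l=p\sum_j(e^{R_{lj}}-1).
\]
The entries of $R$ lie in $[0,b]$.
Its $l$th row depends only on $(A_{li})_{i\in V}$ and vanishes in the columns $j\in V$.
By \eqref{eq:pattern} and $b^{16}=\log^2n\ge d$,
\begin{equation}\label{eq:u}
\sum_lu_l\le p\sum_{ij}\deg(i)(e^{Q_{ij}}-1)\le Cd^2nb^{-16}\le Cdn.
\end{equation}

Every neighbor $l$ of $i$ has $R_{lj}\ge Q^V_{ij}$, so $(AR)_{ij}\ge cd\,Q^V_{ij}$.
Given $X$, choose $V$ with $\ip\Xo{Q^V}\ge\ip\Xo Q/4$.
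Since $RA$ has nonnegative entries, \eqref{eq:id} with $M=A$ gives
\begin{equation}\label{eq:sparse}
cd\,\ip\Xo Q\le b\sqrt d\,\Delta+\sum_im_i(AR)_{ii}+\ip\Xo{RA}.
\end{equation}

To bound the last two terms, we use $\E e^{sA_{ij}}\le\exp\{p(e^s-1)\}$ for $s\ge0$.
Conditioning on $(A_{li})_{i\in V}$ in the first inequality below, and on the $i$th row of $A$ in the second,
\[
\E\exp\Big\{\sum_jA_{lj}R_{lj}-u_l\Big\}\le1,\qquad
\E\exp\{(RA)_{ij}-b-u_i\}\le1\quad(i\ne j).
\]
By Lemma~\ref{lem:union}, \eqref{eq:u} and $d\ge\log n$, with high probability every triple satisfies
\[
\sum_i(AR)_{ii}=\sum_{lj}A_{lj}R_{lj}\le Cdn,\qquad
\sum_{(i,j)\in\mathcal M}(RA)_{ij}\le Cdn.
\]
All entries of $AR$ and $RA$ lie between $0$ and $Cdb\le Cd\omega$.
So \eqref{eq:env} and Lemma~\ref{lem:match} bound the last two terms of \eqref{eq:sparse} by $Cd\mu^*$.
Dividing by $d$ and using $b\le\sqrt d$ proves the claim.

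\section{Lemmas}

The first lemma handles the dependence between the rows of a symmetric matrix.
It rests on an inequality of \citet{Fin}; see \citet{GLSS} for related tail bounds.
If $Y_1,Y_2,\ldots$ are finitely many nonnegative functions of independent random variables, and each variable affects at most two of them, then
\begin{equation}\label{eq:finner}
\E\prod_aY_a\le\prod_a(\E Y_a^2)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:union}
Let $\mathcal G$ be a finite, deterministic family of tuples $(g_a)$ of at most $n$ functions of $W$.
Suppose that within each tuple, each entry $W_{ij}$ with $i\le j$ affects at most two of the functions.
Suppose also that $\E e^{2g_a}\le C_0$ always, where $C_0\ge1$.
Then with probability at least $1-e^{-n}$, every tuple satisfies
\[ \sum_ag_a\le\log|\mathcal G|+(1+\log C_0)n. \]
\end{lemma}

\begin{proof}
By \eqref{eq:finner}, $\E\exp\sum_ag_a\le C_0^{n/2}$. Apply Markov's inequality and a union bound.
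\end{proof}

The second passes from matchings to doubly stochastic matrices.

\begin{lemma}\label{lem:match}
Suppose that $F_{ij}\le a\omega$ for all $i\ne j$, and that $\sum_{(i,j)\in\mathcal M}F_{ij}\le an$ for every matching $\mathcal M$.
Then $\ip\Xo F\le4a\mu^*$ for all $X\in\B$.
\end{lemma}

\begin{proof}
Among pairs of distinct unused indices, repeatedly pick the one with the largest positive $F_{ij}$, and set $z_i=z_j=F_{ij}$.
Stop when there is none, and set the remaining $z_i$ to zero.
Then $0\le z_i\le a\omega$ and $\sum_iz_i\le2an$.
A pair with $F_{ij}>0$ is available until one of its indices is used, so $F_{ij}\le z_i+z_j$ for all $i\ne j$.
Hence $\ip\Xo F\le2\sum_im_iz_i$, and \eqref{eq:env} applies.
\end{proof}

The third collects standard properties of random graphs.

\begin{lemma}\label{lem:graph}
In the graph model, the following hold with high probability.
\begin{enumerate}
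\item[(a)] All degrees lie between $cd$ and $Cd$.
\item[(b)] Any two distinct vertices have at most $\frac23\min_i\deg(i)$ common neighbors.
\item[(c)] $\norm{A-pJ}_{op}\le C\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Chernoff's bound and $d\ge(1+\epsilon)\log n$.
For (b), if $d\le n^{1/10}$, then the expected number of pairs with three common neighbors is at most $n^5p^6\to0$.
Otherwise Chernoff's bound shows that all degrees are $(1+o(1))d$, and that all pairs have at most $(p+o(1))d$ common neighbors, where $p\le1/2$.
Part (c) follows from Theorem 5.2 of \citet{LR}.
For $d\ge\log n$, that theorem gives $\norm{A-\E A}_{op}\le C\sqrt d$ with probability at least $1-1/n$.
\end{proof}

The last shows that the masses $m_i$ rarely exceed a multiple of their average.

\begin{lemma}\label{lem:rows}
On the event of Lemma~\ref{lem:graph}, there is a constant $C_2$ such that, for all $X\in\B$ and $\theta=C_2\mu/n$,
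\[ \sum_i(m_i-\theta)_+\le C\big(\norm{[A,X]}_1+\mu\big)/d. \]
\end{lemma}

\begin{proof}
We may assume $\mu>0$. We have
\[ [A,X]_{li}=A_{li}(m_l-m_i)+(A\Xo)_{li}-(\Xo A)_{li}, \]
and $\Xo A$ has nonnegative entries. So each neighbor $l$ of $i$ satisfies
\[ m_i-\min(m_i,m_l)\le|[A,X]_{li}|+(A\Xo)_{li}. \]
Sum over the neighbors of $i$.
The last terms add up to $\sum_{j\ne i}(A^2)_{ij}X_{ji}\le\frac23\deg(i)\,m_i$.
So for a constant $c_1>0$,
\[ c_1d\,m_i\le\sum_l|[A,X]_{li}|+\sum_lA_{il}\min(m_i,m_l). \]

Let $S_t=\{i:m_i>t\}$, $S=S_\theta$, and $m(S)=\sum_{i\in S}m_i$.
Summing over $i\in S$,
\[ c_1d\,m(S)\le\norm{[A,X]}_1+\int_0^\infty\mathbf1_{S\cap S_t}'A\,\mathbf1_{S_t}\,dt. \]
By Lemma~\ref{lem:graph}(c), the integrand is at most
\[ p|S||S_t|+C\sqrt{d\,|S\cap S_t|\,|S_t|}\ \le\ p|S||S_t|+\tfrac14c_1d\,|S\cap S_t|+C|S_t|. \]
So the integral is at most $p|S|\mu+\frac14c_1d\,m(S)+C\mu$.
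Since $|S|\le m(S)/\theta$, we have $p|S|\mu\le d\,m(S)/C_2$.
Taking $C_2=4/c_1$ gives $\frac12c_1d\,m(S)\le\norm{[A,X]}_1+C\mu$, which implies the lemma.
\end{proof}

\section{Proofs for the Two Relaxations}

Throughout this section, $P=B-A$ denotes the perturbation.

\subsection{Proof of Proposition~\ref{prop:adv}}

Part (a) follows from \eqref{eq:basic} and Theorem~\ref{thm:main}(a).

For (b), let $D=X-I$, so that $AX-XB=[A,D]-P-DP$.
The $i$th row and the $i$th column of $D$ each have $\ell_1$ norm $2m_i$.
Hence $|[A,D]_{ij}|\le2m_i+2m_j$, and both $\norm{DP}_1$ and $\norm{PD}_1$ are at most $2\ip mh$.
Separating the entries on and off the support of $P$,
\begin{align*}
\norm{AX-XB}_1&\ge\norm P_1+\norm{[A,X]}_1-2\sum_{P_{ij}\ne0}|[A,D]_{ij}|-\norm{DP}_1\\
&\ge\norm P_1+\norm{[A,X]}_1-10\ip mh.
\end{align*}
Suppose that $\sum_ih_i\le c_0n\sqrt d$ and $\max_ih_i\le c_0d$.
By Lemma~\ref{lem:rows} and then Theorem~\ref{thm:main}(a),
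\[
\ip mh\le\theta\sum_ih_i+\max_ih_i\sum_i(m_i-\theta)_+
\le Cc_0\big(\sqrt d\,\mu+\norm{[A,X]}_1\big)\le Cc_0\norm{[A,X]}_1.
\]
For small $c_0$, this is at most $\norm{[A,X]}_1/20$. Then
\[ \norm{AX-XB}_1\ge\norm P_1+\tfrac12\norm{[A,X]}_1. \]
By Theorem~\ref{thm:main}(a), this exceeds the value $\norm P_1$ at $I$ unless $X=I$.
Similarly, $\norm{[B,X]}_1\ge\norm{[A,X]}_1-4\ip mh>0$ unless $X=I$.

\subsection{Proof of Corollary~\ref{cor:lp}}

Each pair is changed with probability $2\delta p$, and $\E P=0$.
So $h_i$ is binomial with mean $\bar h=2\delta p(n-1)$.

(a) Let $c_0$ be the constant of Proposition~\ref{prop:adv}(b), and suppose $\delta\le c_0/(4\sqrt d)$.
Chernoff's bound gives $\sum_ih_i\le c_0n\sqrt d$ with high probability.
It also gives $P(h_i\ge c_0d)\le(e/\sqrt d)^{c_0d}=o(1/n)$, where $P(\cdot)$ denotes probability.
So Proposition~\ref{prop:adv}(b) applies.

(b) Compare $\hat X$ with $J/n$.
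By Lemma~\ref{lem:graph}(c), applied to both graphs,
\[ \norm{A\hat X-\hat XB}_1\le\norm{(A-pJ)\mathbf1}_1+\norm{(B-pJ)\mathbf1}_1\le Cn\sqrt d. \]
The entries of $P$ lie in $[-1,1]$, so the left side is at least
\[ \ip{\hat XB-A\hat X}P=\ip{\hat X}{PB-AP}. \]
The $i$th diagonal entry of $PB-AP$ is $h_i$.
For $i\ne j$, its $(i,j)$ entry is
\[ \sum_{l\ne i,j}(P_{il}B_{lj}-A_{il}P_{lj}). \]
The terms of this sum are independent, centered and bounded by $2$, and their total variance is at most $C\delta d$.
Recall that $\delta d\ge\sqrt d$.

If $d\ge n^{1/20}$, Bernstein's inequality shows that with high probability all these sums are $o(\delta d)$, uniformly.
If $d<n^{1/20}$, then with high probability no two vertices have three common neighbors in the union of the two graphs, whose edge probability is at most $2p$.
In that case each sum is at most $4=o(\delta d)$ in absolute value.

Finally, $\E\sum_i|h_i-\bar h|\le n\bar h^{1/2}=o(n\delta d)$. So with high probability,
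\[ \bar h\,\tr\hat X-o(n\delta d)\le Cn\sqrt d. \]
Since $\bar h\ge\delta d$, the claim follows.

\subsection{Proof of Corollary~\ref{cor:qp}}

(a) By the Cauchy--Schwarz inequality and \eqref{eq:basic}, $\norm{[A,\hat X]}_1\le2n\norm P_F$.
With high probability $\norm Z_F\le2\sqrt n$, so $\norm P_F\to0$.
Theorem~\ref{thm:main}(b), with $\eta$ arbitrarily small, gives $\norm{\hat X-I}_1/n\to0$.
The entries of $\hat X-I$ lie in $[-1,1]$, so $\norm{\hat X-I}_F^2\le\norm{\hat X-I}_1$.

In the correlated graph model, Theorem~\ref{thm:main}(a) gives $\norm{\hat X-I}_1\le Cn\norm P_F/\sqrt d$.
Since $\E\norm P_F^2\le2\delta nd$, this proves the last sentence of the corollary.

(b) Let $M=\sigma\sqrt n$, so that $M\to\infty$ and $M\le\sqrt n$.
Wigner matrices with a finite fourth moment have operator norm at most $2+o(1)$ \citep{BY}.
So with high probability $\norm A_{op}$ and $\norm Z_{op}$ are at most $3$, and $\norm Z_F\le2\sqrt n$.
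By Bernstein's inequality, also $\max_{ij}|(Z^2-I)_{ij}|=o(1)$ with high probability.

Since $\norm{J/n}_F=1$, comparison with $J/n$ gives $\norm{A\hat X-\hat XB}_F\le C$.
Now $[A,\hat X]=(A\hat X-\hat XB)+\sigma\hat XZ$. It follows that $\norm{[A,\hat X]}_F\le CM$ and
\begin{equation}\label{eq:conv}
\sigma\{\tr\hat X-o(n)\}\le\sigma\ip{\hat X}{Z^2}\le\ip{[A,\hat X]}Z+C\sqrt n.
\end{equation}

Write $\hat X=X^{lo}+X^{hi}$, where $X^{hi}$ keeps the entries that exceed $M/n$.
Then $\norm{X^{lo}}_F^2\le M$, so
\[ \ip{[A,X^{lo}]}Z\le C\sqrt{Mn}\qquad\text{and}\qquad\norm{[A,X^{hi}]}_F\le CM. \]
The matrix $X^{hi}$ has at most $r=\lfloor n^2/M\rfloor$ nonzero entries.
So $[A,X^{hi}]$ lies in one of $\binom{n^2}r\le e^{Cr\log M}$ subspaces of dimension at most $r$, and these subspaces are determined by $A$.
As a Gaussian vector, $Z$ has covariance at most $2/n$ times the identity, and it is independent of $A$.
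By Gaussian concentration and a union bound, with high probability its projection on each of these subspaces has norm at most $C\sqrt{r\log M/n}$.
Hence
\[ \ip{[A,X^{hi}]}Z\le C\sqrt{nM\log M}. \]
Substituting in \eqref{eq:conv} and dividing by $\sigma=M/\sqrt n$,
\[ \tr\hat X\le Cn\sqrt{\log M/M}+o(n)=o(n). \]
Finally, $\norm{\hat X-I}_F^2\ge n-2\tr\hat X$.

\end{document}
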